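\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\coCSP}{\mathrm{co\text{-}CSP}}
\newcommand{\CanL}{\mathrm{CanL}}
\newcommand{\CanS}{\mathrm{CanS}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}

\title{Short Proofs for Constraint Satisfaction Problems below P}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Egri proved that the constraint satisfaction problems (CSPs) definable in symmetric Datalog are exactly those with symmetric, or equivalently piecewise symmetric, bounded pathwidth duality. We give a short proof that keeps the exact width parameters. A single argument, about a shortest path in a graph of partial assignments, handles both dualities.

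We then turn to Egri's theorem that read-once linear Datalog with successor, and read-once monotone branching programs of polynomial size, define no CSPs beyond linear Datalog. We prove it by a direct count, without the Erd\H{o}s--Ko--Rado theorem. A separate final argument shows that for CSPs the read-once hypothesis can be dropped.
\end{abstract}

\section{Introduction}

For a finite relational structure $\bB$, the problem $\CSP(\bB)$ asks whether an input structure has a homomorphism to $\bB$. Its complement $\coCSP(\bB)$ can often be defined in Datalog. Two fragments of this language matter below $\mathsf P$: linear Datalog, which can be evaluated in $\mathsf{NL}$, and symmetric Datalog, which can be evaluated in $\mathsf L$. They are conjectured to capture the CSPs in these classes \cite{Dalmau,ELT}.

Definability is reflected in the shape of the obstructions to mapping into $\bB$:
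\begin{enumerate}
\item Datalog corresponds to obstructions of bounded treewidth \cite{FV};
\item linear Datalog corresponds to obstructions of bounded pathwidth \cite{Dalmau}.
\end{enumerate}
Answering a question from \cite{BKL}, Egri \cite{Egri} showed that symmetric Datalog corresponds to obstruction sets of bounded pathwidth that are closed under ``zigzags''. He also showed that it suffices to have closure under the zigzags that leave a bounded number of small segments alone. This is the main duality theorem of \cite{Egri}, and Theorem~\ref{duality} below.

The original proof builds a linear derivation for every zigzag of an obstruction and merges these infinitely many derivations. The piecewise case is then reduced to the symmetric case by regrouping the decomposition, composing zigzags, and constructing homomorphisms between zigzags of the old and new decompositions. We need none of these steps. We attach one undirected graph to an obstruction, with the protected elements carried along as parameters. A shortest path across this graph would automatically be a permitted zigzag mapping to $\bB$. So there is no such path, and the reachable vertices form the required derivation.

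Several ingredients are known. Unfolding a derivation into an obstruction comes from \cite{Dalmau,Egri}. Graphs of partial solutions, and extra variables used as parameters, appear in work on symmetric Datalog by Dalmau and Larose \cite{DL} and Kazda \cite{Kazda}. Related characterizations are due to Dalmau, Egri, Hell, Larose and Rafiey \cite{DEHLR} and, for a monadic fragment, to Bodirsky and Starke \cite{BS}. We have not been able to compare with the full text of \cite{DEHLR}, and we claim no priority for the connectivity viewpoint. Our contribution is the shortest-path argument, which makes the piecewise case no harder than the symmetric one.

The second main result of \cite{Egri} concerns read-once programs (Theorem~\ref{readonce} and Corollary~\ref{readoncecsp}). We keep Egri's idea of splicing computations on two copies of a structure, but replace the successive pigeonhole steps and the Erd\H{o}s--Ko--Rado theorem by one count. Komarath, Pandey and Rahul \cite{KPR} use a count of this kind for monotone algebraic branching programs.

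Finally, Theorem~\ref{monotone} removes the read-once hypothesis for CSPs. The proofs of Egri's theorems do not depend on it. It combines Razborov's use of sunflowers and random colourings \cite{Razborov} with the removal of sparse sets familiar from lifting theorems \cite{GGKS,LMMPZ}. We have not seen the statement before; for the monotone circuit complexity of Boolean CSPs, see \cite{CO}.

\section{Preliminaries}

\subsection{Basic Definitions}

Structures are finite, over a fixed finite vocabulary $\tau$, and $A$ denotes the universe of $\bA$. A \emph{fact} of $\bA$ is an expression $R(\mathbf a)$ with $\mathbf a\in R^{\bA}$. We write $\bA\to\bB$ if there is a homomorphism from $\bA$ to $\bB$. A class $\cO$ is an \emph{obstruction set} for $\bB$ if, for all $\bA$, we have $\bA\not\to\bB$ exactly when $\bS\to\bA$ for some $\bS\in\cO$. In particular, no member of $\cO$ maps to $\bB$.

\subsection{Datalog}

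A \emph{linear Datalog program} is a finite set of rules of the forms
\[
I(\mathbf x)\leftarrow E \qquad\text{and}\qquad I(\mathbf x)\leftarrow J(\mathbf y)\wedge E,
\]
called \emph{nonrecursive} and \emph{recursive}. Here $E$ is a conjunction of $\tau$-atoms, and $I,J$ are auxiliary predicates, called \emph{IDBs}. One nullary IDB $G$ is the \emph{goal}. The program has \emph{width $(j,k)$} if IDBs have arity at most $j$ and rules have at most $k$ variables. The \emph{reverse} of the recursive rule above is $J(\mathbf y)\leftarrow I(\mathbf x)\wedge E$. The program is \emph{symmetric} if it contains the reverse of each of its recursive rules whose head is not $G$.

An \emph{instance} of a rule assigns values to its variables. It \emph{lives in} $\bA$ if these values lie in $A$ and its $\tau$-atoms become facts of $\bA$. A \emph{derivation} is a sequence of instances in which the first is nonrecursive, the head of each is the IDB atom in the body of the next, and the last head is $G$. We always stop a derivation the first time $G$ is derived. The program \emph{accepts} $\bA$ if it has a derivation all of whose instances live in $\bA$. Acceptance is preserved by homomorphisms.

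\subsection{Path Decompositions}

A \emph{$(j,k)$-path representation} of $\bS$ is a sequence $\cS=(\bS_1,\dots,\bS_n)$ of structures, called \emph{bags}, whose union is $\bS$ and which satisfies the following conditions. The bags containing any given element are consecutive, each bag has at most $k$ elements, and each \emph{interface} $X_i=S_i\cap S_{i+1}$ has at most $j$ elements. We put $X_0=X_n=\emptyset$. A structure with such a representation is a \emph{$(j,k)$-path}.

Given structures $\bA_1,\dots,\bA_q$ and sets $Y_t\subseteq A_t\cap A_{t+1}$, we \emph{glue} the $\bA_t$ along the $Y_t$ as follows. Take disjoint copies of the $\bA_t$, and for each $t<q$ and $y\in Y_t$, identify $y$ in the $t$-th copy with $y$ in the next. The copies form a path representation of the result, whose interfaces are the copies of the $Y_t$. The result maps homomorphically to $\bA_1\cup\dots\cup\bA_q$.

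\subsection{Canonical Programs}

Take one IDB for each relation $Q$ on $B$ of arity at most $j$, with the empty nullary relation as the goal. Call a rule \emph{valid} if it is a true implication in $\bB$ when each IDB is read as its relation. The program $\CanL_{j,k}(\bB)$ consists of the valid rules with at most $k$ variables. The symmetric program $\CanS_{j,k}(\bB)$ omits the recursive rules whose reverse is not valid. The reverse of a rule with head $G$ is always valid.

Valid rules cannot derive the false atom $G$ on $\bB$. Hence \emph{neither program accepts a structure that maps to $\bB$}.

We will use elements of structures as variables. If $Q$ is a set of maps $X\to B$, then $Q(X)$ denotes the corresponding IDB atom, with $X$ listed in a fixed order.

\section{On CSPs in symmetric Datalog}

\subsection{Definitions}

The notions in this subsection are those of \cite{Egri}, with bags numbered from $1$. We describe a \emph{minimal oriented path of height $n$} by the levels of its vertices. It is a sequence $\bP=(p_0,\dots,p_q)$ with
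\[
p_0=0,\qquad p_q=n,\qquad |p_t-p_{t-1}|=1,\qquad 0<p_t<n \ \text{ for } 0<t<q.
\]
Edge $t$ is \emph{forward} if $p_t>p_{t-1}$ and \emph{backward} otherwise. Its \emph{level} is $\ell_t=\max(p_{t-1},p_t)$.

\begin{defn}[Zigzag]
For $\cS=(\bS_1,\dots,\bS_n)$, the \emph{zigzag} $\xi(\cS,\bP)$ is obtained by gluing $\bS_{\ell_1},\dots,\bS_{\ell_q}$ along $X_{p_1},\dots,X_{p_{q-1}}$.
\end{defn}

For example, $\bP=(0,1,2,1,2,3)$ glues $\bS_1,\bS_2,\bS_2,\bS_2,\bS_3$ along $X_1,X_2,X_1,X_2$.

A \emph{$(c,d)$-filter} for $\cS$ is a set of at most $c$ disjoint, nonadjacent intervals of $\{1,\dots,n\}$, called \emph{delimiters}, such that $|S_a\cup\dots\cup S_b|\le d$ for each delimiter $[a,b]$. A path $\bP$ \emph{obeys} the filter if, for each delimiter, the edges with levels in that delimiter form a single directed path.

\begin{defn}[PSBPD, SBPD]
The structure $\bB$ has \emph{$(j,k,c,d)$-piecewise symmetric bounded pathwidth duality (PSBPD)} if it has an obstruction set $\cO$ with the following property. Each member of $\cO$ has a $(j,k)$-path representation $\cS$, of length $n$ say, and a $(c,d)$-filter, such that $\xi(\cS,\bP)\in\cO$ for every minimal oriented path $\bP$ of height $n$ obeying the filter. The case $c=0$, where every $\bP$ is allowed, is \emph{$(j,k)$-symmetric bounded pathwidth duality (SBPD)}.
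\end{defn}

\subsection{Two Dualities for Symmetric Datalog}

\begin{thm}[Egri \cite{Egri}]\label{duality}
For a finite structure $\bB$ and $j\le k$, the following are equivalent:
\begin{enumerate}
\item a symmetric Datalog program of width $(j,k)$ defines $\coCSP(\bB)$;
\item $\CanS_{j,k}(\bB)$ defines $\coCSP(\bB)$;
\item $\bB$ has $(j,k)$-SBPD.
\end{enumerate}
Moreover, these hold for some $(j,k)$ if and only if $\bB$ has PSBPD for some parameters.
\end{thm}

We prove one lemma for each direction.

\begin{lem}\label{forward}
If a symmetric program of width $(j,k)$ defines $\coCSP(\bB)$, then $\bB$ has $(j,k)$-SBPD.
\end{lem}

\begin{proof}
Let $\cO$ consist of the structures having a $(j,k)$-path representation $(\bS_1,\dots,\bS_n)$ and a derivation $\rho_1,\dots,\rho_n$ such that $\rho_i$ lives in $\bS_i$ for every $i$.

Gluing produces members of $\cO$ in the following situation. Suppose the $t$-th instance of a derivation lives in $\bA_t$, and the entries of its head lie in $Y_t\subseteq A_t\cap A_{t+1}$, where $|A_t|\le k$ and $|Y_t|\le j$. Glue the $\bA_t$ along the $Y_t$, and move the $t$-th instance to the $t$-th copy. Consecutive instances still match, so the glued structure is in $\cO$.

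Every member of $\cO$ is accepted, so it maps only to structures in $\coCSP(\bB)$. Conversely, if $\bA\not\to\bB$, take a derivation on $\bA$. Let $\bA_t$ consist of the values and facts of its $t$-th instance, and let $Y_t$ be the set of entries of its head. Gluing gives a member of $\cO$ that maps to $\bA$. Thus $\cO$ is an obstruction set.

Now let $\cS$ and $\rho_1,\dots,\rho_n$ witness membership in $\cO$, and let $\bP$ be minimal of height $n$. The head $F_i$ of $\rho_i$ also occurs in $\rho_{i+1}$, so its entries lie in $X_i$. Assign to edge $t$ of $\bP$ the instance $\rho_{\ell_t}$ if the edge is forward, and its reverse if the edge is backward. By minimality, backward edges have $1<\ell_t<n$, so the required reverse rules are in the program. The $t$-th instance lives in $\bS_{\ell_t}$ and derives $F_{p_t}$, from $F_{p_{t-1}}$ if $t>1$. These instances form a derivation, and gluing shows that $\xi(\cS,\bP)\in\cO$.
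\end{proof}

\begin{lem}\label{backward}
If $\bB$ has $(j,k,c,d)$-PSBPD, then $\CanS_{j+cd,\,k+cd}(\bB)$ defines $\coCSP(\bB)$.
\end{lem}

\begin{proof}
It suffices to show that the program accepts every $\bS$ in the given obstruction set $\cO$. Fix the representation $\cS=(\bS_1,\dots,\bS_n)$ and the filter of $\bS$. Let $D$ be the union of the sets $S_i$ with $i$ in a delimiter, so $|D|\le cd$.

Form an undirected graph with layers $0,\dots,n$. The vertices of layer $i$ are the pairs $(i,f)$ with $f\colon X_i\cup D\to B$. For $1\le i\le n$, each map $h\colon S_i\cup D\to B$ that is a homomorphism on $\bS_i$ gives an edge joining its restrictions in layers $i-1$ and $i$.

\begin{claim}
No path joins layer $0$ to layer $n$.
\end{claim}

Otherwise take a shortest one, $(p_0,f_0),\dots,(p_q,f_q)$, with edges given by $h_1,\dots,h_q$. Adjacent vertices agree on $D$, so all the $f_t$ agree on $D$. A shortest path does not repeat a vertex. Therefore
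\begin{center}
\emph{every layer $i$ with $X_i\subseteq D$ is visited exactly once.}
\end{center}
This applies to layers $0$ and $n$, so $\bP=(p_0,\dots,p_q)$ is minimal. It also applies to layers $a-1,\dots,b$ for each delimiter $[a,b]$. The edges with levels in $[a,b]$ are thus just the consecutive forward steps $a-1,a,\dots,b$. So $\bP$ obeys the filter, and $\xi(\cS,\bP)\in\cO$. But $h_t$ is a homomorphism on $\bS_{\ell_t}$, and it agrees with $h_{t+1}$ on $X_{p_t}$. Together the $h_t$ give a homomorphism $\xi(\cS,\bP)\to\bB$. This contradiction proves the claim.

Let $Q_i$ be the set of $f$ such that $(i,f)$ is connected to layer $0$. One end of an edge is connected to layer $0$ if and only if the other is. This says precisely that the rules
\[
Q_i(X_i\cup D)\ \leftarrow\ Q_{i-1}(X_{i-1}\cup D)\wedge\bigwedge\{\text{facts of }\bS_i\}\qquad(1\le i\le n)
\]
and their reverses are valid. The relation $Q_0$ is full, so we may delete its atom from the first rule. By the claim $Q_n$ is empty, so we may replace the last head by $G$. The resulting rules belong to $\CanS_{j+cd,\,k+cd}(\bB)$. Assigning each variable to itself gives a derivation on $\bS$.
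\end{proof}

\begin{proof}[Proof of Theorem~\ref{duality}]
Lemma~\ref{forward} gives (1)$\Rightarrow$(3), Lemma~\ref{backward} with $c=0$ gives (3)$\Rightarrow$(2), and (2)$\Rightarrow$(1) is immediate. SBPD is a special case of PSBPD, and by Lemma~\ref{backward} PSBPD implies (2) with width $(j+cd,k+cd)$.
\end{proof}

\section{On CSPs in NL}

\subsection{Definitions}

Inputs now have universe $[n]=\{1,\dots,n\}$. A \emph{branching program} is a digraph with a source and a sink, whose arcs are labelled by possibly empty sets of $\tau$-facts over $[n]$. A \emph{run} on $\bA$ is a walk from source to sink whose labels contain only facts of $\bA$. The program accepts $\bA$ if there is such a run. A run is \emph{read-once} if it reads no fact twice. A \emph{family} has one program $H_n$ for each $n$. This covers both models of \cite{Egri}:
\begin{itemize}
\item A \emph{monotone nondeterministic branching program} has at most one fact per label. Its labels involve at most $r$ elements, where $r$ is the largest arity in $\tau$.
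\item A \emph{linear Datalog(suc)} program may also use the built-in relations first, last and successor on $[n]$. Take as nodes a source and all instantiated IDB atoms, with $G$ as the sink. Each rule instance whose built-in atoms are true gives an arc from its body IDB atom (or the source) to its head, labelled by its $\tau$-facts. Width $(j,k)$ gives $O(n^j)$ nodes, $O(n^k)$ arcs, and labels involving at most $k$ elements.
\end{itemize}

Let $\cC$ be a class closed under homomorphisms, which need not preserve the built-in relations. To \emph{split} an element is to transfer a nonempty proper subset of its occurrences in facts to a new element. A member of $\cC$ is \emph{critical} if deleting any fact takes it out of $\cC$. It is \emph{split-minimal} if every nonempty sequence of splits does so. Isolated elements affect neither notion.

A family defining $\cC$ is \emph{read-once} if it has a read-once run on every critical, split-minimal member of $\cC$. This includes the read-once programs of both models in \cite{Egri}.\footnote{The requirement covers copies padded with isolated elements, and the proof in \cite{Egri} uses it in the same way. Theorem~\ref{monotone} makes the consequence for CSPs defined in Datalog(suc) independent of this convention.}

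\subsection{Main Results}

\begin{thm}[Egri \cite{Egri}]\label{readonce}
Let a homomorphism-closed class $\cC$ be defined by a read-once family with $O(n^j)$ nodes, whose labels involve at most $k\ge1$ elements each. Then every critical, split-minimal member of $\cC$ is a $(j,j+k)$-path.
\end{thm}

\begin{coro}[Egri \cite{Egri}]\label{readoncecsp}
If such a family defines $\coCSP(\bB)$, then so does a linear Datalog program of width $(j,j+k)$.
\end{coro}

These give Egri's bounds of $(j,j+k)$ for Datalog(suc) and $(j,j+r)$ for monotone nondeterministic branching programs.

\begin{proof}[Proof of Theorem~\ref{readonce}]
Let $\bM$ be critical and split-minimal, with $s$ elements. For large $N$, identify $M\times[N]$ with $[sN]$ and consider $H_{sN}$. For $\varphi\colon M\to[N]$, let $\bM_\varphi$ be the structure on $M\times[N]$ whose facts are the images of those of $\bM$ under $a\mapsto(a,\varphi(a))$. Fix a read-once run $W_\varphi$ on $\bM_\varphi$. By criticality, it reads every fact exactly once. We name these facts by their originals in $\bM$.

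For a set $L$ of facts of $\bM$, let $\partial L$ be the set of elements occurring both in a fact of $L$ and in a fact outside $L$. Say that $\varphi$ \emph{meets} $(v,L)$ if some initial segment of $W_\varphi$ ends at node $v$ and reads exactly $L$.

If $\varphi$ and $\psi$ both meet $(v,L)$, then they agree on $\partial L$. Indeed, follow $W_\varphi$ to $v$ and continue along $W_\psi$. This run accepts the structure formed by the $\varphi$-copy of $L$ and the $\psi$-copy of the remaining facts. Up to isolated elements, that structure is $\bM$ with each $a\in\partial L$ satisfying $\varphi(a)\ne\psi(a)$ split in two. By split-minimality there is no such $a$.

So a pair $(v,L)$ with $|\partial L|>j$ is met by at most $N^{s-j-1}$ maps. As $\bM$ is fixed, there are $O(N^j)$ pairs. They account for only $O(N^{s-1})$ of the $N^s$ maps, so some $\varphi$ meets no such pair.

Let $L_t$ be the set of facts read in the first $t$ steps of this $W_\varphi$. Let the bag $\bS_t$ have the facts read at step $t$, and the elements whose first occurrence in the run is at a step $\le t$ and whose last is at a step $\ge t$. The bags containing an element are consecutive. The interface $S_t\cap S_{t+1}=\partial L_t$ has at most $j$ elements. Finally, $S_t$ consists of $\partial L_{t-1}$ and the elements of the $t$-th label, so $|S_t|\le j+k$. Any isolated elements of $\bM$ get bags of their own.
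\end{proof}

\begin{proof}[Proof of Corollary~\ref{readoncecsp}]
Let $\bA\not\to\bB$. Among the structures that map to $\bA$ but not to $\bB$, choose one with the fewest facts and, subject to that, the most non-isolated elements. It is critical. It is also split-minimal, since a split preserves the number of facts and the existence of a homomorphism to $\bA$, and adds a non-isolated element. By Theorem~\ref{readonce}, $\bB$ therefore has an obstruction set of $(j,j+k)$-paths. We finish, as \cite{Egri} does, with Dalmau's theorem \cite{Dalmau}: if $\bB$ has an obstruction set of $(j,k')$-paths, then a linear program of width $(j,k')$ defines $\coCSP(\bB)$.
\end{proof}

\subsection{Dropping the Read-Once Hypothesis}

\begin{thm}\label{monotone}
Let $j\le k$, and let $\coCSP(\bB)$ be defined by a family with $O(n^j)$ nodes, $O(n^k)$ arcs and labels of bounded size. Then $\CanL_{j,k}(\bB)$ defines $\coCSP(\bB)$. If every arc has an opposite arc with the same label, then so does $\CanS_{j,k}(\bB)$.
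\end{thm}

We use the sunflower lemma \cite{ER}: among more than $m!\,(p-1)^m$ distinct sets of size $m$, there are $p$ whose pairwise intersections all equal one set, the \emph{kernel}. Their parts outside the kernel are the \emph{petals}.

\begin{proof}
Let $\bM\not\to\bB$ have $s$ elements. We show that the canonical program accepts $\bM$. Take $N$, $H_{sN}$ and $\bM_\varphi$ as above.

A \emph{colouring} is a map $\chi\colon M\times[N]\to B$. It \emph{reaches} a node $v$ if some walk from the source to $v$ reads only facts that $\chi$ maps to facts of $\bB$. No colouring reaches the sink, since the program would then accept a structure mapping to $\bB$. A \emph{pattern} is a partial colouring defined on at most one point of each block $\{a\}\times[N]$. Its \emph{type} is the induced partial map $M\to B$. The number $K$ of pairs (node, pattern) is polynomially bounded in $N$. Put $\varepsilon=|B|^{-s}/K$. Densities are measured in the set of all colourings.

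Start with all colourings. Whenever, for some pair $(v,\pi)$, the remaining colourings that reach $v$ and extend $\pi$ have positive density less than $\varepsilon$, delete them. Each pair is used at most once, so the deleted set has density less than $|B|^{-s}$. When the process stops, call $\pi$ \emph{forbidden at $v$} if no remaining colouring reaches $v$ and extends $\pi$. No pattern is forbidden at the source, and every pattern is forbidden at the sink. Let $U_v$ be the union of the domains of the inclusion-minimal patterns forbidden at $v$.

\begin{claim}
$|U_v|=O(\log^s N)$, uniformly in $v$.
\end{claim}

Choose $p\ge2$ with $p=O(\log N)$ and $(1-|B|^{-s})^p<\varepsilon$. Suppose that $p$ minimal forbidden patterns of one type have domains forming a sunflower. Their common restriction $\pi$ to the kernel is a proper subpattern of each, so it is not forbidden. Hence the remaining colourings that reach $v$ and extend $\pi$ have density at least $\varepsilon$. Each of them differs from each of the $p$ patterns somewhere on its petal. As the petals are disjoint, such colourings have density at most $(1-|B|^{-s})^p<\varepsilon$, a contradiction. So there are at most $s!\,p^s$ minimal forbidden patterns of each type. The number of types does not depend on $N$, and the claim follows.

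Choose $\varphi$ uniformly at random, and identify each $a\in M$ with $(a,\varphi(a))$. A fixed set of $O(\log^sN)$ points contains more than $i$ points of $M$ with probability $O((\log^sN/N)^{i+1})=o(N^{-i})$. By a union bound over nodes and arcs, for large $N$ we can fix $\varphi$ with two properties. First, $Z_v=U_v\cap M$ has at most $j$ elements for every node $v$. Second, for every arc $uv$, at most $k$ elements of $M$ lie in $U_u\cup U_v$ or occur in its label.

Let $Q_v$ be the set of maps $Z_v\to B$ not forbidden at $v$. A forbidden pattern contains a minimal one, so $h\colon M\to B$ is not forbidden at $v$ exactly when $h|_{Z_v}\in Q_v$. Consider an arc $uv$ whose label $T$ consists of facts of $\bM$. If $h$ satisfies $T$ and is not forbidden at $u$, the same witnessing colouring shows that $h$ is not forbidden at $v$. Hence
\[
Q_v(Z_v)\leftarrow Q_u(Z_u)\wedge\bigwedge T
\]
is a valid rule with at most $k$ variables. An opposite arc, if present, makes its reverse valid as well. The atom at the source is always true and can be deleted from the first rule. The atom at the sink is $G$. Any run on $\bM_\varphi$ therefore gives a derivation of the canonical program on $\bM$.
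\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BS} M.~Bodirsky and F.~Starke. Symmetric linear arc monadic Datalog and gadget reductions. \emph{ICDT}, 2025.

\bibitem{BKL} A.~Bulatov, A.~Krokhin, and B.~Larose. Dualities for constraint satisfaction problems. In \emph{Complexity of Constraints}, LNCS 5250, 2008.

\bibitem{CO} B.~P. Cavalar and I.~C. Oliveira. Constant-depth circuits vs.\ monotone circuits. arXiv:2305.06821, 2023.

\bibitem{Dalmau} V.~Dalmau. Linear Datalog and bounded path duality of relational structures. \emph{Logical Methods in Computer Science}, 1(1), 2005.

\bibitem{DEHLR} V.~Dalmau, L.~Egri, P.~Hell, B.~Larose, and A.~Rafiey. Descriptive complexity of list $H$-coloring problems in logspace: a refined dichotomy. \emph{LICS}, 2015.

\bibitem{DL} V.~Dalmau and B.~Larose. Maltsev + Datalog $\Rightarrow$ symmetric Datalog. \emph{LICS}, 2008.

\bibitem{Egri} L.~Egri. On constraint satisfaction problems below P. arXiv:1312.4428, 2013. Conference version in \emph{CSL}, 2011.

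\bibitem{ELT} L.~Egri, B.~Larose, and P.~Tesson. Symmetric Datalog and constraint satisfaction problems in logspace. \emph{LICS}, 2007.

\bibitem{ER} P.~Erd\H{o}s and R.~Rado. Intersection theorems for systems of sets. \emph{J. London Math. Soc.}, 35:85--90, 1960.

\bibitem{FV} T.~Feder and M.~Y. Vardi. The computational structure of monotone monadic SNP and constraint satisfaction: a study through Datalog and group theory. \emph{SIAM J. Comput.}, 28(1):57--104, 1998.

\bibitem{GGKS} A.~Garg, M.~G\"o\"os, P.~Kamath, and D.~Sokolov. Monotone circuit lower bounds from resolution. \emph{Theory of Computing}, 16, 2020.

\bibitem{Kazda} A.~Kazda. $n$-permutability and linear Datalog implies symmetric Datalog. \emph{Logical Methods in Computer Science}, 14(2:3), 2018.

\bibitem{KPR} B.~Komarath, A.~Pandey, and C.~S. Rahul. Monotone arithmetic complexity of graph homomorphism polynomials. \emph{Algorithmica}, 85(9):2554--2579, 2023.

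\bibitem{LMMPZ} S.~Lovett, R.~Meka, I.~Mertz, T.~Pitassi, and J.~Zhang. Lifting with sunflowers. \emph{ITCS}, 2022.

\bibitem{Razborov} A.~A. Razborov. Lower bounds on the monotone complexity of some Boolean functions. \emph{Dokl. Akad. Nauk SSSR}, 281:798--801, 1985.

\end{thebibliography}

\end{document}
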